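\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Fv}{\mathbf F}
\newcommand{\CD}{\mathcal D}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CS}{\mathcal S}
\newcommand{\Ex}{\mathbb E}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\LARGE Effective geometries of the D1-D5 system\\[1ex] in the supergravity regime}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent
We study the retarded two-point function of a massless scalar in typical two-charge geometries of the D1-D5 system, where the wave equation does not separate. For any supertube profile of diameter $a$, we show that the correlator agrees with that of the $M=0$ BTZ black hole up to a relative error $O(a^2t^2)$. In typical states of vanishing $R$-charge this gives agreement for $t\ll N^{1/4}$, and the range is sharp. At $t\sim N^{1/4}$ the zero-momentum correlator converges to that of a random geometry sourced by a Brownian loop in $\mathbb R^4$. The limit has a discrete spectrum and varies from one microstate to another. For typical states with $R$-charge of order $N$, we prove that the correlator converges to that of the singular black ring, as Balasubramanian, Kraus and Shigemori proposed. We compute the ring correlator exactly. It has a gap, and so differs from the correlator at the orbifold point.

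\section{Introduction}

In the AdS/CFT correspondence a black hole stands for a very large number of states of the boundary theory. One expects that simple probes cannot tell a typical one of these states from the black hole until very late times, when the discreteness of the spectrum becomes visible \cite{Maldacena}. The Ramond ground states of the D1-D5 system are a good place to test this expectation. They can be described both in a free orbifold CFT and by explicit supergravity solutions, labelled by closed curves \cite{LM,LMM,KST}.

Balasubramanian, Kraus and Shigemori \cite{BKS} carried out the test at the orbifold point. With $N=N_1N_5$, they found that non-twist correlators in a typical state of vanishing $R$-charge reproduce the $M=0$ BTZ black hole, and they estimated the breakdown time as $t_c\sim\sqrt N$. For $R$-charge $J\sim N$ they found a weighted sum of the correlators in global AdS$_3$ and in the black hole. They argued by coarse-graining the metric that the effective geometry in this case is a singular black ring, and left the computation of its propagator open. The late-time behavior of the orbifold correlator was later analyzed in \cite{Echoes}.

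The orbifold point is far from the regime in which gravity applies, and these correlators depend on the moduli \cite{GGR,BGGMR}. In supergravity they have been computed for special geometries in which the wave equation separates \cite{LM,BGGMR,BHMW}, and perturbatively near the state of maximal spin \cite{GGR,BGGMR}. Typical states belong to neither class. For typical states, the averages and fluctuations of the harmonic functions have been studied \cite{AdBM,RS,MZ}. That work shows that the typical curve is a random walk, larger by a factor $N^{1/4}$ than the stretched horizon. It does not determine the correlator, which depends nonlinearly on the harmonic functions.

In the present paper we determine the large $N$ behavior of the correlator in individual typical geometries. Two observations make this possible. First, an inversion of the $\mathbb R^4$ base turns the AdS boundary into a regular surface, so that the boundary correlator becomes an ordinary Green function of a smooth six-dimensional metric. Second, a positive conserved energy gives a bound on the scalar field that is independent of the curve. With this bound we can take limits in which the curve becomes arbitrarily rough.

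For any curve of diameter $a$, in units where the state of maximal spin has radius one, we find that the correlator equals the BTZ correlator up to a relative error $O(a^2t^2)$. The estimate is pointwise in time and uniform in the momentum. Typical states with $J=0$ have $a\sim N^{-1/4}$, so the black hole is their effective geometry for $t\ll N^{1/4}$. We then show that it fails at $t\sim N^{1/4}$, and we identify what replaces it. This is a static geometry whose source is a Brownian loop. Its correlator does not decay, and it remains random at $N=\infty$. The same rescaled correlator at the orbifold point still has the BTZ form.

For $J=jN$ with $0<j<1$, we show that the correlator converges to that of the singular black ring, and we obtain the latter as a sum of digamma functions. The effective geometry proposed in \cite{BKS} is therefore correct in supergravity. The check suggested there, agreement with the orbifold correlator, fails for every such $j$.

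Throughout, the probe is a free scalar on a two-derivative background, and the microstates are coherent states drawn from the canonical ensemble. Section \ref{sec:geo} describes the geometries and defines the correlator. Section \ref{sec:typ} finds the large $N$ limit of typical curves. Section \ref{sec:eff} derives the effective geometries, and section \ref{sec:disc} discusses the results. Appendix \ref{app:wave} contains the analysis of the wave equation, and Appendix \ref{app:brown} the properties of the Brownian loop that we need.

\section{The D1-D5 geometries and their correlators}
\label{sec:geo}

\subsection{Microstate geometries}

We measure $t$ and $y$ in units of the radius $R$ of the boundary circle, so that $y\cong y+2\pi$. We measure $x\in\mathbb R^4$ in units of $\sqrt{Q_1Q_5}/R$. A microstate geometry is specified by a periodic profile $\Fv(\theta)=(F,H)$ with $d\ge4$ components. Here $F$ is a smooth embedded curve in $\mathbb R^4$, and $H$ describes the $d-4$ internal oscillations. We write $\av{\cdot}=\int_0^{2\pi}\frac{d\theta}{2\pi}(\cdot)$. The six-dimensional Einstein metric in the decoupling limit is \cite{LM,LMM,KST}
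\begin{equation}
\frac{ds^2}{\sqrt{Q_1Q_5}}=P^{-1/2}\left[-(dt-A)^2+(dy+B)^2\right]+P^{1/2}dx^2 ,
\label{metric}
\end{equation}
where $P=f_1f_5-|Z|^2$, $dB=-*_4dA$, and
\begin{equation}
\begin{aligned}
f_5&=\av{\frac1{|x-F|^2}}, & f_1&=\av{\frac h{|x-F|^2}},\\
A_i&=-\av{\frac{F_i'}{|x-F|^2}}, & Z&=\av{\frac{H'}{|x-F|^2}} .
\end{aligned}
\label{harm}
\end{equation}
The density of D1 charge is
\begin{equation}
h=|\Fv'|^2+\epsilon,\qquad \av h=1 .
\end{equation}
The smooth solutions have $\epsilon=0$, and those used in \cite{BKS} also have $d=4$. We allow a constant $\epsilon\ge0$ as a model for the charge carried by fermionic oscillators, which have no classical profile. Our limits will depend on $d$ and $\epsilon$ only through the unit of time. The Cauchy--Schwarz inequality gives
\begin{equation}
P\ge|A|^2 .
\label{CS}
\end{equation}
We denote the image of $F$ by $K$ and its diameter by $a$.

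The probe is a minimally coupled massless scalar, which obeys
\begin{equation}
\CL\Phi\equiv P(\partial_t^2-\partial_y^2)\Phi-(\nabla+A\partial_t-B\partial_y)^2\Phi=0 .
\label{wave}
\end{equation}
In backgrounds invariant under rotations of the $T^4$ directions, this equation governs the traceless fluctuation of the torus metric \cite{BGGMR}. That field is dual to the operator $\partial X\bar\partial X$ studied in \cite{BKS}. In the remaining backgrounds we regard $\Phi$ as a test field.

\subsection{Inversion of the base}

Let $X=x/|x|^2$ and $\Phi=|X|^2\tilde\Phi$. In four dimensions the Laplacian coupled to any connection is conformally covariant. Hence $\CL\Phi=|X|^6\tilde\CL\tilde\Phi$, where $\tilde\CL$ has the form \eqref{wave} in the coordinates $X$. Its coefficients are $\tilde P=|x|^4P$ and the pullbacks $\tilde A,\tilde B$ of the one-forms.

These coefficients are smooth at $X=0$. To see this, define
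\begin{equation}
\Lambda=|X|^2|x-F|^2=1-2X\cdot F+|X|^2|F|^2 .
\end{equation}
Then
\begin{equation}
\tilde P=\av{\frac h\Lambda}\av{\frac1\Lambda}-\left|\av{\frac{H'}\Lambda}\right|^2,\qquad
\tilde A_i=-\av{\frac{F_i'-2X_i\,F\cdot F'}{\Lambda}} .
\label{inverted}
\end{equation}
The pullback of $A$ initially contains the term $2X_i\av{X\cdot F'/\Lambda}/|X|^2$. We removed its denominator using $\av{\Lambda'/\Lambda}=0$, which gives $\av{X\cdot F'/\Lambda}=|X|^2\av{F\cdot F'/\Lambda}$. Since $d\tilde B=*_4d\tilde A$ is smooth and closed near $X=0$, the form $\tilde B$ is smooth there in the radial gauge. Note also that $\tilde P(0)=1$ and $\tilde A(0)=0$.

\subsection{The retarded correlator}

The holographic prescription fixes the constant term of $\Phi$ at large $|x|$ and reads off the coefficient of $|x|^{-2}$. In terms of $\tilde\Phi$, it fixes the coefficient of $|X|^{-2}$ and reads off the value at $X=0$. A boundary source is thus a delta function at $X=0$. For integer momentum $p$ we take the retarded solution of
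\begin{equation}
\tilde\CL\tilde\Phi=e^{ipy}\delta(t)\delta^4(X),
\qquad\text{and set}\qquad
\tilde\Phi|_{X=0}=e^{ipy}G_p(t)\quad(t>0).
\label{defG}
\end{equation}
Up to a constant normalization, $G_p$ is the momentum $p$ component of the retarded commutator. It is a distribution in $t$. It does not depend on the origin of $x$, because a translation preserves the coefficient of $|x|^{-2}$ once the source is off.

We also need a condition at $K$. For $\Phi=e^{st+ipy}\phi(x)$ with $\re s>0$, the wave operator becomes
\begin{equation}
L(s)=(s^2+p^2)P-(\CD+sA)^2,\qquad \CD=\nabla-ipB .
\end{equation}
We require $\phi\in L^4(\mathbb R^4)$ for the source-free part of the field, together with finiteness of the energy
\begin{equation}
\|\phi\|_s^2=\int d^4x\left\{|\CD\phi|^2+\left[p^2P+|s|^2(P-|A|^2)\right]|\phi|^2\right\}.
\label{energy}
\end{equation}
Regular solutions on the smooth geometries satisfy this condition. On the black hole and the ring it selects the ingoing wave.

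When we integrate $\bar\phi L(s)\phi$ by parts, the term linear in $s$ is $s$ times an imaginary number. Therefore
\begin{equation}
\re\left(\bar s\int\bar\phi\,L(s)\phi\right)=\re s\;\|\phi\|_s^2 .
\label{coercive}
\end{equation}
This use of the Laplace-transformed energy is standard in scattering theory \cite{BH}. The diamagnetic inequality $|\nabla|\phi||\le|\CD\phi|$ and the Sobolev inequality give $\|\phi\|_{L^4}\le C\|\phi\|_s$. By H\"older's inequality, a solution of $L(s)\phi=\CS$ then obeys
\begin{equation}
\|\phi\|_{L^4}+\|\phi\|_s\le C\,\frac{|s|}{\re s}\,\|\CS\|_{L^{4/3}} ,
\label{apriori}
\end{equation}
with a constant that is the same for all profiles.

It is useful to enlarge the class of backgrounds. We call $(K,P,A,B)$ \emph{admissible} if it has the following properties.
\begin{enumerate}
\item The set $K$ is compact and has zero Newtonian capacity in $\mathbb R^4$. On its complement, $P>0$, the one-form $A$ and the $U(1)$ connection $B$ are smooth, and \eqref{CS} holds.
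\item The inverted coefficients are smooth near $X=0$, with $\tilde P(0)=1$ and $\tilde A(0)=0$.
\item There is a constant, which may depend on the background, such that $\|A\phi\|_{L^2}\le C\|\nabla\phi\|_{L^2}$ for compactly supported $\phi$.
\end{enumerate}
For $p=0$ the connection $B$ plays no role. The geometries \eqref{harm} are admissible. Indeed, a smooth curve has zero capacity, and $|A|\le C/\mathrm{dist}(x,K)$, so that the third property is Hardy's inequality in codimension three. In Appendix \ref{app:wave} we show that \eqref{defG} has a unique solution in every admissible background, and that this solution is causal.

\subsection{The naive geometry}

The $M=0$ BTZ black hole has $P=|x|^{-4}$ and $A=B=0$. Thus $\tilde P=1$, and $\tilde\CL$ is the wave operator of flat six-dimensional space. Its retarded Green function is $\theta(t)\delta'(t^2-y^2-|X|^2)/2\pi^2$. At $X=0$, the sum of this function over $y\to y+2\pi k$ is proportional to the discontinuity of the image sum found in \cite{BKS}. To pass to fixed momentum we use
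\begin{equation}
\int dy\,u(y)\,\delta'(t^2-y^2)=\frac1{2t}\,\frac{d}{dv}\left[\frac{u(v)+u(-v)}{2v}\right]_{v=t}
\label{deltaprime}
\end{equation}
with $u=e^{-ipy}$. The result is
\begin{equation}
G^{\rm BTZ}_p(t)=-\frac{\cos pt+pt\sin pt}{4\pi^2t^3} .
\label{BTZ}
\end{equation}
Its Laplace transform is $(s^2+p^2)\log(s^2+p^2)/16\pi^2$, up to contact terms.

\section{Typical states}
\label{sec:typ}

\subsection{The ensemble of profiles}

The Fourier coefficients of $\Fv$ are quantized as free oscillators \cite{Rychkov}. A typical state with $J=jN$, $0\le j<1$, consists of a condensate in the lowest rotating mode and a thermal gas carrying the remaining level \cite{IS,BKS}. A thermal state of an oscillator is exactly a Gaussian mixture of coherent states. We therefore draw the profile from the ensemble
\begin{equation}
\begin{gathered}
\Fv=\lambda\left(\Fv^{(0)}+\delta\Fv\right),\qquad
\Fv^{(0)}=\sqrt j\,(\cos\theta,\sin\theta,0,\dots,0),\\
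\delta\Fv=\sum_{n\ge1}\sqrt{\frac{N_n}{2nN}}\left(\xi_ne^{-in\theta}+\text{c.c.}\right),\qquad
N_n=\frac1{e^{\beta n}-1}.
\end{gathered}
\label{ensemble}
\end{equation}
The components of $\xi_n\in\mathbb C^d$ are independent complex Gaussians of unit variance. The temperature is fixed by
\begin{equation}
\frac{\pi^2d}{6\beta^2}=(1-j-\epsilon)N ,
\label{beta}
\end{equation}
where $d$, $j$ and $\epsilon<1-j$ are held fixed as $N\to\infty$. The factor $\lambda$ enforces $\av h=1$ exactly. Almost surely $F$ is smooth and embedded. As in \cite{BKS}, ``$J=0$'' refers to the ensemble without a condensate.

\subsection{Typical profiles at large $N$}
\label{sec:profiles}

The size of the fluctuations is set by
\begin{equation}
a_*=(\beta N)^{-1/2}\sim N^{-1/4}.
\end{equation}
For $T^4$ at $J=0$ we have $d=8$ and $\epsilon=1/3$. Then $a_*^2=2/S$, where $S=2\pi\sqrt{2N}$ is the entropy. The scale $a_*$ is known \cite{AdBM,RS,MZ}. It comes from the lowest modes, and it exceeds the estimate of \cite{BKS}, which kept only modes with $n\sim\sqrt N$.

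We need the limiting shape as well. Define
\begin{equation}
\mathbf W(\theta)=\sum_{n\ge1}\frac{\xi_ne^{-in\theta}+\text{c.c.}}{\sqrt2\,n} .
\label{loop}
\end{equation}
Each component has increments of variance $\pi\theta(1-\theta/2\pi)$ over an interval of length $\theta$. So $\mathbf W$ is a Brownian bridge with its mean subtracted. We call its first four components the Brownian loop $W$.

The series for $\delta\Fv/a_*$ differs from \eqref{loop} by the factors $w_n=\sqrt{\beta nN_n}$. These lie in $(0,1]$ and tend to one as $\beta\to0$. The difference $Y=\delta\Fv/a_*-\mathbf W$ is Gaussian, and so
\begin{equation}
\Ex\av{\left|\,|\partial_\theta|^{1/4}Y\right|^8}=C\Big(\sum_nn^{-3/2}(1-w_n)^2\Big)^4\longrightarrow0 .
\end{equation}
By the Sobolev embedding on the circle, $Y\to0$ uniformly, in probability.

Next consider the charge density. Each component of $\delta\Fv'$ is a stationary Gaussian process with covariance $c(\theta)=N^{-1}\sum_nnN_n\cos n\theta$. By \eqref{beta}, $d\,c(0)\to1-j-\epsilon$. For a continuous function $u$,
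\begin{equation}
\operatorname{Var}\av{u\,|\delta\Fv'|^2}\le2d\,\|u\|_\infty^2\av{c^2}
=\frac{d\,\|u\|_\infty^2}{N^2}\sum_nn^2N_n^2=O(N^{-1/2}).
\end{equation}
Hence $\av{u|\delta\Fv'|^2}\to(1-j-\epsilon)\av u$. In particular $\delta\Fv'$ is bounded in $L^2$. Since $\delta\Fv\to0$ uniformly, $\delta\Fv'$ tends weakly to zero, and the cross term in $h$ drops out. We conclude that $\lambda\to1$ and that, in probability,
\begin{equation}
\begin{gathered}
\delta\Fv/a_*\to\mathbf W\ \text{ uniformly},\qquad
\Fv'\to\Fv^{(0)\prime}\ \text{ weakly in }L^2,\\
h\,d\theta\to d\theta\ \text{ weakly as measures}.
\end{gathered}
\label{limits}
\end{equation}
Every sequence of values of $N$ has a subsequence along which these limits hold almost surely. So any continuity argument based on \eqref{limits} gives convergence in probability.

\section{The effective geometry}
\label{sec:eff}

We first derive two properties of the correlator that involve no statistics. We then apply them to typical states.

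\subsection{Early times in an arbitrary microstate}

Choose the origin of $x$ so that $\av F+\av{hF}=0$. This point lies in the convex hull of $K$, so $|F|\le a$. Expanding \eqref{inverted} and using $\av{H'}=0$, we find $\nabla\tilde P(0)=0$.

Now rescale $(t,y,X)\to(t,y,X)/a$. This replaces $F$ by $F/a$ in \eqref{inverted} and leaves $F'$, $H'$ and $h$ unchanged. On the ball $|X|\le\frac12$ we then have $\Lambda\ge\frac14$. Moreover $\av h=1$ and $\av{|\Fv'|}\le1$. It follows that every derivative of $\tilde P$, $\tilde A$ and $\tilde B$ is bounded on this ball by a constant independent of the profile. On a smaller ball of universal radius we also have $\tilde P\ge\frac12$ and $|\tilde A|\le\frac14$. The $y$ circle is trivially fibered there, so we may unwrap it.

Let $\tilde g$ be the metric \eqref{metric} built from $\tilde P,\tilde A,\tilde B$. Then $\tilde\CL=-\sqrt{-\tilde g}\,\Box_{\tilde g}$, and $\sqrt{-\tilde g}=1$ at $X=0$. Geodesics are generated by the Hamiltonian
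\begin{equation}
\tilde P^{1/2}(k_y^2-k_t^2)+\tilde P^{-1/2}\big|k_X+\tilde Ak_t-\tilde Bk_y\big|^2 .
\end{equation}
Since $\nabla\tilde P(0)=0$, a geodesic that starts tangent to the plane $X=0$ stays in it. The induced metric on the plane is flat. The squared geodesic interval from the origin to $(t,y,0)$ is therefore exactly $\sigma=t^2-y^2$.

We now use Hadamard's theorem \cite[ch.~6]{Friedlander}. Near any point of a smooth six-dimensional Lorentzian manifold, the retarded Green function of $-\Box$ has the form
\begin{equation}
E=\frac{\theta(t)}{2\pi^2}\left[U_0\,\delta'(\sigma)+U_1\,\delta(\sigma)+U_2\,\theta(\sigma)\right]
\label{hadamard}
\end{equation}
with smooth $U_i$. The function $U_0$ is the square root of the van Vleck determinant, so it equals one and has vanishing gradient at the source. The $U_i$ are constructed from the geodesic equation, transport equations and a Volterra equation. The size of the neighborhood and the bounds on the $U_i$ thus depend only on bounds for finitely many derivatives of the metric and its inverse.

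In our case these bounds are universal. So there is a universal $c>0$ such that \eqref{hadamard} holds for $t\le c$, and on $|y|\le t\le c$, $X=0$, we have
\begin{equation}
U_0=1+O(t^2),\qquad \partial_yU_0=O(t),\qquad U_1,U_2=O(1).
\end{equation}
By causality, $G_p(t)=\int dy\,e^{-ipy}E(t,y,0)$ in this range, whatever the geometry does near $K$. We evaluate the integral with \eqref{deltaprime}. The leading term of $U_0$ gives \eqref{BTZ}. The rest of $U_0$ contributes $O((1+|p|t)/t)$, while $U_1$ and $U_2$ contribute $O(1/t)$ and $O(t)$.

Undoing the rescaling replaces $G_p(t)$ by $a^3G_{p/a}(at)$, and leaves \eqref{BTZ} invariant. We arrive at our first result. \emph{There are universal constants $c$ and $C$ such that, for every profile of diameter $a$ and every momentum $p$,}
\begin{equation}
\left|G_p(t)-G_p^{\rm BTZ}(t)\right|\le C\,(at)^2\;\frac{1+|p|t}{t^3},\qquad 0<t\le\frac ca .
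\label{early}
\end{equation}
The last factor is the envelope of the BTZ correlator, so $(at)^2$ measures the relative error.

\subsection{Limits of microstate geometries}
\label{sec:cont}

At later times the wave reaches the curve, and the local argument no longer applies. The bound \eqref{apriori} still holds, however, and it yields the following continuity property.

\emph{Let $(K_n,P_n,A_n,B_n)$ and $(K,P,A,B)$ be admissible, and suppose that $K_n$ eventually lies in every neighborhood of $K$. Suppose that, up to gauge transformations, the coefficients converge with all derivatives on compact subsets of $(\mathbb R^4\cup\{\infty\})\setminus K$, the inverted coefficients being used near $\infty$. Then for each $p$ the correlators $G_p$ converge as distributions on $t>0$.}

The proof is in Appendix \ref{app:cont}. The idea is that a limit of solutions has finite energy, and a set of zero capacity is too small to impose a boundary condition on such a field. This is familiar from scattering by small obstacles \cite{RT}. No convergence is required near $K$, where typical geometries fluctuate strongly.

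\subsection{Effective geometry of microstates with $J=0$}

For $j=0$, \eqref{limits} gives $a/a_*\to\operatorname{diam}W$, which is finite. Inserting this in \eqref{early}, we find that
\begin{equation}
G_p(t)=G_p^{\rm BTZ}(t)+O\!\left(\frac{t^2}{\sqrt N}\right)\frac{1+|p|t}{t^3},\qquad t\ll N^{1/4}.
\label{typearly}
\end{equation}
The implied constant is independent of $N$, $p$ and $t$, outside a set of states of arbitrarily small probability. The $M=0$ BTZ black hole is thus the effective geometry of typical states in this range.

\bigskip\noindent{\bf The scaling limit: }
To go further we take $p=0$ and rescale $x\to a_*x$, $t=\tau/a_*$. The wave equation keeps its form, with $F$ replaced by $F/a_*$ in the denominators of \eqref{harm}. The numerators are unchanged. By \eqref{limits}, the kernel $|x-F/a_*|^{-2}$ and its $x$-derivatives converge uniformly in $\theta$ when $x$ stays away from the loop $W$. The numerators converge weakly. Hence $A\to0$, $Z\to0$, and
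\begin{equation}
f_1,\,f_5\longrightarrow f_W(x)=\av{\frac1{|x-W|^2}} .
\end{equation}
The same argument applied to \eqref{inverted} gives convergence near infinity.

A Brownian loop in four dimensions has zero capacity almost surely (Appendix \ref{app:brown}). The limiting background is therefore admissible, and section \ref{sec:cont} applies. We obtain our second result: \emph{in probability, as distributions on $\tau>0$,}
\begin{equation}
a_*^{-3}\,G_0(\tau/a_*)\longrightarrow G_W(\tau),
\label{scaling}
\end{equation}
\emph{where $G_W$ is the correlator of the equation $f_W^2\,\partial_\tau^2\Phi=\nabla^2\Phi$.}

\bigskip\noindent{\bf Properties of the limit: }
We show in Appendix \ref{app:brown} that $f_W\in L^4(\mathbb R^4)$ almost surely. The Sobolev inequality then gives
\begin{equation}
\int f_W^2|\phi|^2\le C\,\|f_W\|_{L^4}^2\int|\nabla\phi|^2 .
\end{equation}
We can approximate $f_W$ in $L^4$ by bounded functions of compact support. By Rellich's theorem, the embedding of the energy space into $L^2(f_W^2d^4x)$ is therefore compact. It follows that the problem
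\begin{equation}
-\nabla^2\phi_m=\omega_m^2f_W^2\phi_m,\qquad \int f_W^2\phi_m^2=1,
\end{equation}
has a complete set of modes, with $0<\omega_1\le\omega_2\le\dots\to\infty$. With $\alpha_m=\tilde\phi_m(0)$, the correlator is
\begin{equation}
G_W(\tau)=\sum_m\alpha_m^2\,\frac{\sin\omega_m\tau}{\omega_m} .
\label{GW}
\end{equation}
By elliptic regularity at $X=0$, the series converges absolutely after smearing in $\tau$. The lowest mode may be taken nonnegative. Then $\tilde\phi_1$ is superharmonic and not identically zero, so $\alpha_1>0$.

A suitable smearing of $G_W$ is thus a nonzero almost periodic function, which cannot tend to zero. In contrast, the rescaled BTZ correlator is $-1/4\pi^2\tau^3$. Together with \eqref{scaling}, this shows that the range in \eqref{typearly} is sharp. If $T_N/N^{1/4}\to\infty$, then with probability tending to one the relative error of the BTZ correlator at $p=0$ exceeds one somewhere in $t\le T_N$. The breakdown time in supergravity is
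\begin{equation}
t_c\sim N^{1/4}\sim\sqrt S .
\end{equation}

The limit also fails to self-average. Let $b=\max|W|$, so that $f_W\ge(|x|+b)^{-2}$. A trial function $\phi(x/b)$ in the Rayleigh quotient gives $\omega_1\le Cb$. Now $b$ is smaller than any given number with positive probability, whereas $\omega_1>0$ almost surely. So $\omega_1$ is not a constant. Since $\alpha_1\ne0$, it can be read off from $G_W$. Hence no single geometry reproduces typical correlators on this time scale. In particular, the geometry obtained by averaging the harmonic functions \cite{AdBM} does not.

\bigskip\noindent{\bf Comparison with the orbifold: }
The orbifold correlator of \cite{BKS} is a sum over strand lengths $n$ with weights $8n/(N\sinh\beta n)\le8a_*^2$. At $p=0$, a strand of length $n$ contributes
\begin{equation}
\frac1{\pi^2n^3}\sum_{k\ge1}k^2\sin\frac{2kt}n .
\end{equation}
After rescaling as in \eqref{scaling} and smearing in $\tau$, this is a Riemann sum of mesh $2/na_*$ for a Schwartz function. It is bounded uniformly in the mesh, and tends to the BTZ value as the mesh vanishes. Strands with $n\le M/a_*$ have total weight at most $8Ma_*\to0$, for any fixed $M$. So the limit \eqref{scaling} at the orbifold point is still the BTZ correlator. The breakdown time of this observable depends on the moduli.

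The scale $\sqrt S$ does appear at the orbifold point, as the dip time of the position-space correlator normalized by its vacuum value \cite{Echoes}. That effect comes from rapid oscillations on short strands, which our smearing removes.

\subsection{Effective geometry of microstates with $J\neq0$}

Now let $0<j<1$, with no rescaling. By \eqref{limits}, the curve converges uniformly to a circle of radius $\sqrt j$. Away from the circle, $Z\to0$, the one-form $A$ tends to that of the circle, and
\begin{equation}
f_1,\,f_5\longrightarrow\frac1\Sigma,\qquad
\Sigma^2=(|x|^2+j)^2-4j(x_1^2+x_2^2).
\end{equation}
This is the singular black ring of \cite{BKS}, which appeared earlier in \cite{LMpp}. It is the member of the family \eqref{harm} with $\Fv=\Fv^{(0)}$ and $\epsilon=1-j$, so it is admissible.

In ring coordinates \cite{EEMR}, the complement of the circle in $\mathbb R^4\cup\{\infty\}$ is conformal to $\mathbb H^2\times S^2$:
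\begin{equation}
\begin{gathered}
\hat g\equiv\frac{4j}{\Sigma^2}\,dx^2=d\rho^2+\sinh^2\!\rho\,d\varphi_1^2+d\vartheta^2+\sin^2\!\vartheta\,d\varphi_2^2,\\
A=-\tfrac12(\cosh\rho-1)\,d\varphi_1,\qquad B=\pm\tfrac12(1-\cos\vartheta)\,d\varphi_2 .
\end{gathered}
\label{ring}
\end{equation}
The point at infinity is $\rho=\vartheta=0$, and the ring is at $\rho=\infty$. On each region $\rho\le\rho_0$, the field strengths $dB_n$ of the microstates converge to $dB$. Their fluxes through $S^2$ are quantized, and so are eventually equal to that of $dB$. The region is simply connected, so the connections converge in a suitable gauge.

Section \ref{sec:cont} now gives our third result: \emph{for every $p$, the correlator of a typical state with $J=jN$ converges in probability, as a distribution on $t>0$, to the correlator of the singular black ring.}

\bigskip\noindent{\bf The ring correlator: }
The metric $\hat g$ has zero scalar curvature, and the conformal transformation turns $P=\Sigma^{-2}$ into the constant $1/4j$. Thus $L(s)$ becomes
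\begin{equation}
-(\nabla+sA)^2_{\mathbb H^2}-(\nabla-ipB)^2_{S^2}+\frac{s^2+p^2}{4j} .
\end{equation}
The second term is the Laplacian in a monopole field \cite{WY}. Its eigenvalues are $l(l+1)-p^2/4$ for $l=|p|/2,\,|p|/2+1,\dots$, with multiplicity $2l+1$.

For each $l$ we are left with the Landau problem on the hyperbolic plane \cite{Comtet}. In the variable $z=\cosh^{-2}(\rho/2)$, its radial equation is
\begin{equation}
z^2(1-z)u''-z^2u'-\left(\nu_l^2-\frac14+\frac{s^2z}4\right)u=0,
\end{equation}
where
\begin{equation}
\nu_l=\sqrt{\left(l+\tfrac12\right)^2+\frac{1-j}{4j}\,(s^2+p^2)},\qquad\re\nu_l>0 .
\label{nu}
\end{equation}
Put $\mu_\pm=\frac12+\nu_l\pm\frac{is}2$. The solution with finite energy at the ring and a unit source at $\rho=0$ is
\begin{equation}
u_l=\frac{\Gamma(\mu_+)\Gamma(\mu_-)}{4\pi\,\Gamma(1+2\nu_l)}\;z^{\frac12+\nu_l}\,{}_2F_1(\mu_+,\mu_-;1+2\nu_l;z).
\end{equation}
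As $\rho\to0$ it behaves as
\begin{equation}
u_l=-\frac1{4\pi}\left[\log\frac{\rho^2}4+2\gamma_E+\psi(\mu_+)+\psi(\mu_-)\right]+o(1),
\end{equation}
where $\psi$ is the digamma function.

We sum over $l$ with the weight $(2l+1)/4\pi$. Since $\hat g=4j\,dX^2$ at $X=0$, returning to the $X$ frame multiplies the Green function by $4j$. The Laplace transform of the ring correlator is therefore
\begin{equation}
g_p(s)=-\frac j{4\pi^2}\sum_{l}(2l+1)\left[\psi\Big(\frac12+\nu_l+\frac{is}2\Big)+\psi\Big(\frac12+\nu_l-\frac{is}2\Big)\right],
\label{ringG}
\end{equation}
up to contact terms. More precisely, \eqref{ringG} holds after taking three derivatives in $s$. The operator $\partial_s^3L(s)^{-1}$ has order at most $-5$, so its kernel is continuous at coincident points. The differentiated summand is $O(l^{-3})$, so the sum converges absolutely to that value.

There are two checks. At $j=1$ we have $\nu_l=l+\frac12$. With $s=-i\omega$, the poles lie at $|\omega|=|p|+2k+2$, with residues proportional to $(k+1)(k+|p|+1)$. This is the correlator of global AdS$_3$. As $j\to0$ the sum becomes an integral, and gives the Laplace transform of \eqref{BTZ}.

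\bigskip\noindent{\bf The gap: }
For $0<j<1$, \eqref{ringG} has branch points at $\omega^2=p^2+j(2l+1)^2/(1-j)$. It has poles where $\frac12+\nu_l-\frac{|\omega|}2$ is a nonpositive integer. Take $p=0$. Below the first branch point, this combination increases with $l$ and decreases with $|\omega|$. So the first pole, if there is one, has $l=0$ and solves $\nu_0=(|\omega|-1)/2$. The solution is $|\omega|=2j$, and it is consistent with $\nu_0>0$ only for $j>\frac12$. Hence the spectral function at $p=0$ vanishes for $|\omega|<\Delta(j)$, where
\begin{equation}
\Delta(j)=\begin{cases}\sqrt{j/(1-j)}, & 0<j\le\frac12,\\[1ex] 2j, & \frac12\le j<1.\end{cases}
\label{gap}
\end{equation}

The orbifold result of \cite{BKS} is
\begin{equation}
G_p^{\rm orb}=j\,G_p^{{\rm AdS}_3}+(1-j)\,G_p^{\rm BTZ} .
\end{equation}
At $p=0$ its second term has spectral weight at all nonzero frequencies, and its first term has none below $|\omega|=2$. The two correlators therefore differ for every $0<j<1$. In supergravity a typical rotating state responds as a single geometry. The weighted sum is a feature of the orbifold point.

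\section{Discussion}
\label{sec:disc}

We have derived the effective geometries of typical two-charge states from their correlators in supergravity. The black hole and the black ring both emerge, as anticipated in \cite{BKS}. The black hole description ends much earlier than the orbifold estimate suggests. It is replaced by a geometry that remembers the lowest modes of the profile, and these modes fluctuate by a relative amount of order one across the ensemble.

Typical solutions are not reliably described by D1-D5 supergravity close to the curve \cite{CMPP,RS}; see \cite{MZ} for a discussion in other duality frames. Our results have some protection against this. The estimate \eqref{early} depends only on the region outside the profile. The limit \eqref{scaling} is unchanged by any admissible modification of the background within a distance $o(a_*)$ of the curve. The ring limit is unchanged by any such modification within a distance $o(1)$. We have not included interactions of the probe, or winding modes on the $y$ circle, and so we do not claim that these limits survive all string corrections.

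Some questions remain. We established the breakdown at $t\sim N^{1/4}$ only for $p=0$, and at other momenta the black hole may last longer. For the ring we proved convergence on fixed time intervals, without finding how the interval may grow with $N$. It would also be interesting to follow the breakdown time from the orbifold point to supergravity as the coupling is increased.

\appendix

\section{The wave equation in admissible backgrounds}
\label{app:wave}

\subsection{Existence and uniqueness}
\label{app:exist}

Fix $p$ and $\re s>0$, and let $\Omega=\mathbb R^4\setminus K$. Let $\CH$ be the space of sections $\phi\in L^4\cap H^1_{\rm loc}(\Omega)$ with $\|\phi\|_s<\infty$. It does not depend on $s$.

We first show that $C_c^\infty(\Omega)$ is dense in $\CH$. The truncations $\phi\min(1,M/|\phi|)$ converge to $\phi$ as $M\to\infty$, by dominated convergence. So we may assume $|\phi|\le M$. Zero capacity means that there are smooth functions $0\le\zeta_k\le1$, equal to one near $K$, with $\|\nabla\zeta_k\|_{L^2}\to0$ and $\zeta_k\to0$ almost everywhere. Then $(1-\zeta_k)\phi\to\phi$. Indeed, $\|\phi\nabla\zeta_k\|_{L^2}\le M\|\nabla\zeta_k\|_{L^2}$, and the other terms converge by domination. A cutoff at radius $r$ introduces a gradient term bounded by $C\|\phi\|_{L^4(|x|>r)}$, which tends to zero. Mollifying completes the argument.

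It follows that $\|\phi\|_{L^4}\le C\|\phi\|_s$ on $\CH$, and that $\CH$ is a Hilbert space. The form associated with $L(s)$ is
\begin{equation}
q_s(\phi,\phi')=\int\left[(s^2+p^2)P\,\phi\,\bar\phi'+(\CD\phi+sA\phi)\cdot\big(\overline{\CD\phi'}-sA\bar\phi'\big)\right].
\end{equation}
Its terms linear in $A$ are bounded on $\CH$ by the third admissibility condition, applied to $|\phi|$. The other terms are bounded by \eqref{energy} directly. By \eqref{coercive} and the Lax--Milgram theorem, $L(s)\phi=\CS$ has exactly one solution in $\CH$ for each $\CS\in L^{4/3}$. This solution obeys \eqref{apriori}, and $L(s)^{-1}$ is holomorphic in $s$.

The form and the norms are invariant under inversion. Sections that are smooth at $X=0$ and supported near it belong to $\CH$. Hence $\tilde\phi$ solves the inverted equation across $X=0$.

\subsection{The retarded solution}
\label{app:ret}

Replace $\delta(t)$ in \eqref{defG} by a smooth function $\eta(t)$ of short support. Near $X=0$ the equation is hyperbolic with smooth coefficients. For a short time it therefore has a local retarded solution $\tilde\Phi_{\rm loc}$, supported in a small ball. This solution is smooth in $t$. By ellipticity in $X$, it is also smooth in $X$ after the source has ended.

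Choose a cutoff $\chi(t)$ that equals one until a time $t_1$ after the source has ended, and vanishes before $\tilde\Phi_{\rm loc}$ leaves the ball. Then $\tilde\CS=-[\tilde\CL,\chi]\tilde\Phi_{\rm loc}$ is smooth and compactly supported in $(t,X)$, with $t\ge t_1$ on its support. Let $\CS(s)$ be its Laplace transform, written in the $x$ frame. The full solution is
\begin{equation}
\Phi=\chi\Phi_{\rm loc}+e^{ipy}\int_{1-i\infty}^{1+i\infty}\frac{ds}{2\pi i}\,e^{st}\,L(s)^{-1}\CS(s).
\label{solution}
\end{equation}
The integral converges because $\CS(s)$ decays rapidly along the contour. By \eqref{apriori}, we can close the contour to the right when $t<t_1$, so the integral vanishes there. By uniqueness, the result does not depend on $\chi$. Taking $t_1$ as late as possible shows that $\Phi$ equals the local solution for as long as the latter stays in the ball. This is the causality used to derive \eqref{early}.

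\subsection{Continuity}
\label{app:cont}

Consider a sequence of backgrounds as in section \ref{sec:cont}. The coefficients converge smoothly near $X=0$, and solutions of hyperbolic equations depend continuously on the coefficients. So the local solutions converge, and $\tilde\CS_n\to\tilde\CS$ in $C_c^\infty$. It remains to treat $\phi_n=L_n(s)^{-1}\CS_n(s)$.

Fix $s$. By \eqref{apriori}, the $L^4$ norms and the energies of the $\phi_n$ are bounded. Any subsequence thus has a further subsequence that converges weakly in $H^1_{\rm loc}(\Omega)$ to some $\phi\in L^4$. Because the coefficients converge locally, $L(s)\phi=\CS(s)$ in $\Omega$.

The energy density is nonnegative by \eqref{CS}. By lower semicontinuity, the energy of $\phi$ on any compact subset of $\Omega$ is at most $\liminf\|\phi_n\|_s^2$, where each $\phi_n$ is measured in its own background. Hence $\phi\in\CH$. Since test functions are dense in $\CH$, uniqueness gives $\phi=L(s)^{-1}\CS(s)$. The whole sequence therefore converges to this limit.

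Interior elliptic estimates near $X=0$ now give $\tilde\phi_n(0)\to\tilde\phi(0)$. With \eqref{apriori}, they also bound $|\tilde\phi_n(0)|$ by a polynomial in $|s|$ times a $C^k$ norm of $\tilde\CS_n(s)$, uniformly in $n$. That norm decays faster than any power on $\re s=1$. Dominated convergence in \eqref{solution} shows that the convolutions $G_p*\eta$ converge, uniformly on compact time intervals after the source has ended. Every test function on $t>0$ is a finite sum of functions of short support, so this proves the claim.

\section{The Brownian loop}
\label{app:brown}

The process $W(\theta)-W(0)$ is a Brownian bridge. On each half of the circle, its law is absolutely continuous with respect to that of Brownian motion, after reversing time on the second half. The two properties that we need are invariant under translations and rescalings, and they pass from the two halves to the whole loop. So it suffices to prove them for a Brownian motion $b_t$ in $\mathbb R^4$ with $0\le t\le1$.

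Two independent Brownian paths in $\mathbb R^4$ with different starting points almost surely do not meet \cite{DEK}. By Kakutani's theorem, a compact set that Brownian motion almost surely avoids has zero capacity \cite[ch.~8]{MP}. Hence the path has zero capacity almost surely.

To prove that $f_W\in L^4$, let $I=\int_0^1dt\,|b_t|^{-2}$, and let $\Ex_z$ denote the expectation for $b_0=z$. We claim that
\begin{equation}
\Ex_zI^k\le\frac{C_k}{|z|},\qquad k=1,2,\dots
\label{moments}
\end{equation}
For $k=1$ this follows from $\Ex_z|b_t|^{-2}\le C/(|z|^2+t)$. For larger $k$, the Markov property and induction give
\begin{equation}
\Ex_zI^k\le k\int_0^1dt\;\Ex_z\!\left[\frac{\Ex_{b_t}I^{k-1}}{|b_t|^2}\right]
\le C\int\frac{d^4w}{|z-w|^2\,|w|^3}=\frac{C_k}{|z|} .
\end{equation}
Here we extended the time integral to infinity and used the Green function of the Laplacian.

The potential at $x$ of a path started at the origin has the law of $I$ with $z=-x$. By \eqref{moments} with $k=4$, its fourth power has finite expected integral over every ball. It is therefore locally integrable almost surely. Far from the path the potential is $O(|x|^{-2})$. Thus $f_W\in L^4(\mathbb R^4)$ almost surely.

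\end{document}
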